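\documentclass[aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{{\cal N}}
\newcommand{\ii}{{\rm i}}

\begin{document}
\title{Analytic structure of the critical statistics in a power--law random
banded matrix ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Gaussian random matrices with $H_{jl}\sim|j-l|^{-1}$, a standard model
of the Anderson transition. We prove that at every bandwidth the spacing
distributions of all orders and the two--level correlation function are entire
functions of the spacing $s$, with bounds uniform in the matrix size. In any
large--size limit they obey an exact parity law, and clusters of any number of
levels repel with the Wigner--Dyson exponents. Consequently the spacing
distribution, which starts linearly for real matrices, has no $s^2$ term and
cannot agree with the semi--Poisson law on any interval. The correlation
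function of the hyperbolic--sine kernel is excluded as well, at every finite
bandwidth.
\end{abstract}
\pacs{05.45.-a, 71.30.+h, 72.15.Rn}
\maketitle

Recently Jiricek {\it et al.} \cite{Jiricek} reported that the level statistics
of critical power--law random banded matrices (PRBM) is reproduced very
accurately by formulas borrowed from fermions at finite temperature. Their work
continues a long search for the analytic form of critical statistics. At the
Anderson transition the spacing distribution $P(s)$ combines the repulsion
$s^\beta$ of random matrix theory (RMT) \cite{Mehta} with a roughly exponential
tail \cite{Shkl}. The simplest candidate with both features is the
semi--Poisson law. For orthogonal symmetry, $\beta=1$, it reads, together with
its two--level correlation function,
\begin{equation}
 P(s)=4s\,e^{-2s},\qquad R(s)=1-e^{-4s}.
\label{semiP}
\end{equation}
It is exact for the short--range plasma model (SRPM), and it fits
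pseudointegrable billiards \cite{Bogom} and the critical Anderson model averaged
over boundary conditions \cite{Braun}. The spacings of the SRPM are independent,
and for general $\beta$ their density is proportional to
$s^\beta e^{-(\beta+1)s}$.

A competing description keeps the structure of RMT and deforms its kernel into
$g(s)=\tau\sin(\pi s)/\sinh(\pi\tau s)$ with $\tau>0$
\cite{Mutt,KM,Nishigaki}. This gives
\begin{equation}
 R(s)=1-g^2(s)-g'(s)\int_s^\infty g(t)\,dt\quad(\beta=1),\qquad
 R(s)=1-g^2(s)\quad(\beta=2).
\label{sinh}
\end{equation}

The PRBM ensemble \cite{Mirlin} consists of $N\times N$ real symmetric
($\beta=1$) or complex Hermitian ($\beta=2$) matrices. The entries with $j\le l$
are independent centered Gaussians, circularly symmetric when complex, and at
criticality
\begin{equation}
 \langle|H_{jl}|^2\rangle=S_{jl}=[1+(|j-l|/B)^2]^{-1}.
\label{model}
\end{equation}
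For $B\gg1$ field theory leads to Eq.~(\ref{sinh}) \cite{KM}. For $B\ll1$ there
is an expansion around Poisson statistics \cite{ME,KYC}, whose level
compressibility differs from that of Eq.~(\ref{sinh}) \cite{Jiricek}. At
intermediate $B$ the evidence is numerical. Varga and Braun \cite{VB} found at
$B=1$, $\beta=1$ that $P(s)$ deviates from Eq.~(\ref{semiP}) and that $R(s)$ is
somewhat closer to Eq.~(\ref{sinh}) with $\tau=1/4$. Rigorous work has addressed
localization lengths and the delocalized regime \cite{FYY}. The level repulsion
estimates of Ref.~\cite{LY} require a Wigner--Dyson component that mixes many
levels, whereas the one contained in Eq.~(\ref{model}) acts only on the scale of
the mean spacing.

Here we determine the analytic structure of the statistics for every fixed
$B>0$, and deduce that neither Eq.~(\ref{semiP}) nor Eq.~(\ref{sinh}) is ever
exact. Of the variances we use only
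\begin{equation}
 S_{jj}=1,\qquad S_{jl}\ge c/N^2,\qquad \sum_l S_{jl}^{3/4}\le C,
\label{hyp}
\end{equation}
so the periodic and the $d$--dimensional versions of the model are included. We
work near an energy $E$, which may depend on $N$, with $|E|\le E_0$. The positive
constants $c$ and $C$ may change from line to line. They depend only on $B$ (in
general, on the constants in Eq.~(\ref{hyp})), on $E_0$, and on the arguments
shown.

Let $\rho$ be the mean density of states at $E$, normalized to unity, and unfold
the eigenvalues as $x_\alpha=N\rho(\lambda_\alpha-E)$. Their $n$--level
correlation functions are $R_n$, so that $R_1(0)=1$ and $R(s)=R_2(0,s)$. For
$s>0$ let $P_k(s)$ be the part of $R(s)$ due to configurations with exactly $k$
levels between $0$ and $s$. Thus $P=P_0$ is the spacing distribution and
$R=\sum_kP_k$. We write $\Delta(x)=\prod_{i<j}(x_j-x_i)$. We prove four
statements.

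(i) For any coefficients $|F_k|\le1$ the function $\sum_kF_kP_k(s)$ extends to
an entire function, bounded on each disc uniformly in $N$ and $E$. Every
sequence $N\to\infty$ has a subsequence along which all these functions converge
locally uniformly. We call the outcome a {\it limit}. In particular $P_k$ and
$R$ are entire in every limit.

(ii) Every limit obeys the parity law
\begin{equation}
 T(s)\equiv\sum_{k\ge0}(-1)^{\beta k}P_k(s),\qquad T(-s)=(-1)^\beta\,T(s).
\label{parity}
\end{equation}

(iii) For every $n$ and $r$, all large $N$, and all $x\in[-r,r]^n$,
\begin{equation}
 c(n,r)\,|\Delta(x)|^\beta\le R_n(x)\le C(n,r)\,|\Delta(x)|^\beta .
\label{vander}
\end{equation}

(iv) In every limit $0\le1-\int_0^sP(t)\,dt\le Ce^{-cs}$. Hence $P$ is
normalized and has moments of all orders.

We begin with auxiliary bounds on the number $\cN_I$ of eigenvalues in an
interval $I$. Let $H^{(j)}$ be the matrix with site $j$ removed, $h$ the removed
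column without its diagonal entry, $p$ the standard normal density, and
$p_0=p(0)$. If $\Phi(\lambda)\ge0$ does not depend on $H_{jj}$, spectral
averaging gives
\begin{equation}
 \Big\langle\sum_\alpha|\psi_\alpha(j)|^2\Phi(\lambda_\alpha)\Big\rangle
 =\int d\lambda\,\big\langle p(\lambda+\sigma_j)\Phi(\lambda)\big\rangle,
 \qquad \sigma_j=h^\dagger(H^{(j)}-\lambda)^{-1}h .
\label{aver}
\end{equation}
Indeed, $\lambda$ is an eigenvalue when $H_{jj}=\lambda+\sigma_j$, and
$d\lambda/dH_{jj}=|\psi(j)|^2$. The formula holds for any Hermitian matrix if
$p$ is replaced by the density of the diagonal entry conditioned on all other
entries. Summing over $j$ gives Wegner's bound \cite{Wegner}: the mean of $\cN_I$
is at most $|I|$ times the sum of the maxima of these densities. We also use
interlacing: removing a site, or changing one diagonal entry, alters $\cN_I$ by
at most one. Finally, the generalized Minami estimate (Theorem 2.3 of
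Ref.~\cite{CGK}) holds for independent diagonal entries with densities at most
$p_0$ and any fixed off--diagonal part. It states that
\begin{equation}
 \langle\cN_I(\cN_I-1)\cdots(\cN_I-n+1)\rangle\le(p_0N|I|)^n .
\label{minami}
\end{equation}

In the opposite direction we claim that
\begin{equation}
 \langle e^{-\cN_I}\rangle\le e^{-cN|I|}\qquad
 \text{for } I\subset[-E_0-1,E_0+1].
\label{hole}
\end{equation}
Let $\lambda_0$ be the left end of $I$ and put
$\Theta(\lambda)=\langle\exp(-\cN_{(\lambda_0,\lambda]})\rangle$. The
exponential drops by the fraction $1-e^{-1}$ at each level. Insert
$1=\sum_j|\psi_\alpha(j)|^2$ there, and use interlacing and Eq.~(\ref{aver}).
For $\lambda_1<\lambda_2$ in $I$ this gives
\begin{equation}
 \Theta(\lambda_1)-\Theta(\lambda_2)\ge\frac{1-e^{-1}}{e}\sum_j
 \int_{\lambda_1}^{\lambda_2}d\lambda\,
 \big\langle p(\lambda+\sigma_j)\,e^{-\cN^{(j)}}\big\rangle ,
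\label{theta}
\end{equation}
where $\cN^{(j)}$ counts the levels of $H^{(j)}$ in $(\lambda_0,\lambda)$.

Fix $j$ and $\lambda$, and reweight the ensemble by $e^{-\cN^{(j)}}$. The column
$h$ keeps its law and stays independent of $H^{(j)}$. By interlacing each
diagonal entry of $H^{(j)}$ has conditional density at most $ep_0$. Write
$\sigma_j=\zeta^\dagger K\zeta$, where $\zeta$ is a standard Gaussian vector and
$K_{ll'}=(S_{jl}S_{jl'})^{1/2}[(H^{(j)}-\lambda)^{-1}]_{ll'}$. Given $K$, the
mean of $\sigma_j$ is ${\rm Tr}\,K$ and its variance is at most
$2\,{\rm Tr}\,K^2$. Both traces are controlled as follows.

The entry $(K^{-1})_{ll}$ has conditional density at most $ep_0S_{jl}$. By
Wegner's bound for $K^{-1}$, the mean number of eigenvalues of $K$ with modulus
at least $t$ is at most $C/t$. The squares of the remaining eigenvalues then
have mean sum at most $2Ct$, so ${\rm Tr}\,K^2>t^2$ has probability at most
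$3C/t$. Next, $1/K_{ll}$ differs from $(K^{-1})_{ll}$ by a term that does not
involve $H_{ll}$. Hence $|K_{ll}|\ge t$ has probability at most $CS_{jl}/t$, as
in the fractional moment method \cite{AM}. The mean of $|{\rm Tr}\,K|^{3/4}$ is
therefore at most $C\sum_lS_{jl}^{3/4}\le C$.

By Chebyshev's inequality $|\sigma_j|\le C$ with reweighted probability at least
$1/2$. The average in Eq.~(\ref{theta}) is thus at least
$c\langle e^{-\cN^{(j)}}\rangle\ge c\,\Theta(\lambda)/e$. So the decreasing
function $\Theta$ obeys $-\Theta'\ge cN\Theta$ almost everywhere, which proves
Eq.~(\ref{hole}). Jensen's inequality turns Eq.~(\ref{hole}) into
$\langle\cN_I\rangle\ge cN|I|$, and therefore $c\le\rho\le p_0$.

We also need the smoothed count $Y_L=\sum_\alpha(1+x_\alpha^2/L^2)^{-1}$. It is
at most $\sum_{k\in\mathbb Z}w_kn_k$, where $n_k$ is the number of unfolded
levels in $[kL,(k+1)L)$ and $w_k$ is the maximum of $(1+u^2)^{-1}$ on
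$[k,k+1]$. The sum $w=\sum_kw_k$ is finite. Equation (\ref{minami}) gives
$\langle e^{tn_k}\rangle\le\exp[(e^t-1)p_0L/\rho]$, so by convexity
\begin{equation}
 \langle e^{tY_L}\rangle\le\sup_k\langle e^{twn_k}\rangle\le e^{C(t)L}
 \qquad(t>0).
\label{expmom}
\end{equation}

We now turn to the joint distribution of the levels. The density of $H$ is
proportional to $e^{-Q(H)}$, where $Q$ is a positive quadratic form and
$Q(H)\le CN^2\,{\rm Tr}\,H^2$ by Eq.~(\ref{hyp}). Label the levels at random. By
Weyl's formula the unfolded levels and the diagonalizing matrix $U$ have density
$Z^{-1}e^{-Q}|\Delta|^\beta$ with respect to Lebesgue and Haar measure. Call the
first $n$ levels $x_i$ and the others $y_j$, and set $\omega=(y,U)$. At fixed
$\omega$, $Q$ is a real quadratic polynomial $Q_\omega(x)$. Since $x$ enters $H$
through $\sum_ix_i\psi_i\psi_i^\dagger/(N\rho)$, its quadratic part satisfies
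\begin{equation}
 0\le q(x)\le\kappa\sum_ix_i^2
\label{kappa}
\end{equation}
with a constant $\kappa$ independent of $N$, $n$ and $\omega$. This is where the
critical decay of Eq.~(\ref{model}) is used: even the most distant sites are
coupled by matrix elements of the order of the mean spacing.

Define a positive measure and an entire function of $z\in\mathbb C^n$,
\begin{equation}
 dm_n=\frac{N!}{(N-n)!\,Z}\,|\Delta(y)|^\beta\,dy\,dU,\qquad
 f_\omega(z)=e^{-Q_\omega(z)}\prod_{i,j}\big[{\rm sgn}(y_j)(y_j-z_i)\big]^\beta .
\end{equation}
For a function $\Phi\ge0$ that is symmetric in the $y_j$, the sum over ordered
$n$--tuples of distinct levels has the mean
\begin{equation}
 \Big\langle\sum\Phi(x;y)\Big\rangle
 =\int dm_n\int dx\,\Phi(x;y)\,|\Delta(x)|^\beta|f_\omega(x)| .
\label{palm}
\end{equation}
In particular $R_n(x)=|\Delta(x)|^\beta\int|f_\omega(x)|\,dm_n$. Dropping the
absolute values gives
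\begin{equation}
 \tilde R_n(z)=\Delta(z)^\beta\int f_\omega(z)\,dm_n ,
\end{equation}
which we set to zero for $n>N$. For real $x_1<\dots<x_n$ this is the correlation
function with the sign $\prod_i(-1)^{\beta\ell_i}$ attached to each
configuration, where $\ell_i$ is the number of $y_j$ between $0$ and $x_i$.
Signed densities of this kind were used by Tribe and Zaboronski for the real
Ginibre ensemble \cite{TZ}.

The central estimate is the following. For all $a\ge1$, all $n$, and all complex
$|z_i|\le a$,
\begin{equation}
 \int|f_\omega(z)|\,dm_n\le a^{-\beta n(n-1)/2}\,e^{Cn^2+C(a)n},
\label{key}
\end{equation}
where the coefficient of $n^2$ does not depend on $a$. To prove it we compare
$f_\omega(z)$ with an average over real positions. The idea is related to the
isotropic averaging used by Thoma for Coulomb gases in $d\ge2$ \cite{Thoma}. On
the line there is no exact mean value inequality with compact support, and the
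error has to be estimated.

Let $L=\max(a,n/a)$ and $A=a\sqrt{a^2+L^2}\le\sqrt2\,aL$. We average with the
probability density
\begin{equation}
 \nu(x)=\frac{A}{\pi(x^2+a^2)\sqrt{L^2-x^2}},\qquad|x|<L ,
\end{equation}
which is the balayage of a unit charge at $\ii a$ onto $[-L,L]$ \cite{ST}. Its
mean is zero and its variance is $A-a^2\le aL$. For real $y$ put
$D(y)=\ln|y-\ii a|-\int\nu(x)\ln|y-x|\,dx$. This function is even and continuous
and vanishes at infinity. Partial fractions show that $D'(y)=0$ for $|y|<L$ and
$D'(y)=-A/[(y^2+a^2)\sqrt{y^2-L^2}]$ for $y>L$. Hence
\begin{equation}
 0\le D(y)\le\int_{\max(|y|,L)}^\infty\frac{A\,dt}{t^2\sqrt{t^2-L^2}}
 \le\frac{A}{\max(y^2,L^2)}\le\frac{3aL}{L^2+y^2}\le3 .
\label{D}
\end{equation}
Since $\nu(x)\le L/\sqrt{L^2-x^2}$, we also have
$\int\nu\ln\nu\le\ln L-\ln|L-\ii a|+D(L)\le3$.

Let $\xi_i={\rm Re}\,z_i$. Denote by an overline the average over independent
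$x_i$ with densities $\nu(x_i-\xi_i)$, all supported in $[-2L,2L]$. Jensen's
inequality gives
\begin{equation}
 W_\omega\equiv\int_{[-2L,2L]^n}|\Delta|^\beta|f_\omega|\,dx\ge
 \exp\big[\beta\,\overline{\ln|\Delta|}+\overline{\ln|f_\omega|}-3n\big].
\end{equation}
There are three contributions to the exponent. First, Eq.~(\ref{D}) gives
$\overline{\ln|x_i-x_j|}\ge\ln a-3$. Second, Eq.~(\ref{kappa}) gives
$\overline{Q_\omega}\le Q_\omega(\xi)+\kappa naL$ and
${\rm Re}\,Q_\omega(z)\ge Q_\omega(\xi)-\kappa na^2$. Third, we have
$|y-z_i|\le|y-\xi_i-\ii a|$ and $L^2+y^2\le3[L^2+(y-\xi_i)^2]$, so that
\begin{equation}
 \ln|y-z_i|\le\overline{\ln|y-x_i|}+\frac{9a/L}{1+y^2/L^2}.
\end{equation}
Our choice of $L$ ensures $aL\le a^2+n$ and $na/L\le a^2$. Collecting terms,
\begin{equation}
 |f_\omega(z)|\le(e^3/a)^{\beta n(n-1)/2}\,e^{3n+\kappa n(2a^2+n)}\;
 W_\omega\exp\Big[9\beta a^2\sum_j\frac1{1+y_j^2/L^2}\Big].
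\label{point}
\end{equation}
By Eq.~(\ref{palm}) the integral of the last two factors is an average in the
original ensemble. There are at most $5Y_L$ levels in $[-2L,2L]$, so this
average is at most
\begin{equation}
 \big\langle(5Y_L)^ne^{9\beta a^2Y_L}\big\rangle
 \le n!\,\big\langle e^{(5+9\beta a^2)Y_L}\big\rangle\le n!\,e^{C(a)L},
\end{equation}
where we used Eq.~(\ref{expmom}). Since $n!\le e^{n^2}$ and $L\le a+n$, this
proves Eq.~(\ref{key}).

The upper bound in Eq.~(\ref{vander}) is a special case. By Fubini's theorem and
Cauchy's formula, Eq.~(\ref{key}) also shows that $\tilde R_n$ is entire. For
$|z_i|\le r$ we have $|\Delta(z)|\le(2r)^{n(n-1)/2}$. Taking $a$ to be a large
enough multiple of $1+r$, we obtain
\begin{equation}
 |\tilde R_n(z)|\le C(r)\,e^{-n^2}\qquad(|z_i|\le r),
\label{decay}
\end{equation}
uniformly in $n$, $N$ and $E$.

We next recover the spacing distributions from the signed functions. Consider a
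configuration with levels at $0$ and $s$ and $m$ levels in between. Select $n$
of these $m$ levels. The sign attached to the resulting $(n+2)$--tuple depends
only on the ranks of the selected levels. Let $b(m,n)$ be the sum of these signs
over all selections. Then $|b(m,n)|\le\binom mn$, $b(n,n)=1$, and
\begin{equation}
 \sum_mb(m,n)P_m(s)=
 s^n\int_{0<v_1<\dots<v_n<1}\tilde R_{n+2}(0,sv_1,\dots,sv_n,s)\,dv .
\label{invert}
\end{equation}
The matrix $b$ is triangular with unit diagonal, so we can solve
$F_m=\sum_{n\le m}b(m,n)\gamma_n$ recursively. Induction gives
$|\gamma_m|\le2^{m^2}$, because $|\gamma_0|\le1$ and
$1+(2^m-1)2^{(m-1)^2}\le2^{m^2}$ for $m\ge1$. Multiplying Eq.~(\ref{invert}) by
$\gamma_n$ and summing over $n$ expresses $\sum_mF_mP_m(s)$ as a series of
entire functions. For $|s|\le r$ its terms are at most
$C(r)\,2^{n^2}r^ne^{-n^2}$, which is summable. By Montel's theorem and a diagonal
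argument all $\tilde R_n$ converge locally uniformly along a subsequence, and
the series converge with them. This proves (i).

The parity law comes from two symmetries of $\tilde R_2$. For $x_1<x_2$ the
attached sign is $(-1)^{\beta k}$, where $k$ is the number of levels between
$x_1$ and $x_2$. In particular $T(s)=\tilde R_2(0,s)$. Exchanging the two labels,
together with the corresponding columns of $U$, gives
$\tilde R_2(z_2,z_1)=(-1)^\beta\tilde R_2(z_1,z_2)$.

The second symmetry is translation invariance of the limit. For a continuous
function $\phi$ with compact support in $\{x_1<x_2\}$, the integral
$\int\phi\tilde R_2$ is the mean of a signed sum over pairs of levels. By
Eq.~(\ref{minami}) this sum has a bounded second moment. Translating $\phi$ by
$(t,t)$ amounts to shifting all $N$ diagonal entries by $-t/(N\rho)$. The
likelihood ratio of this shift has variance $\exp[t^2/(N\rho^2)]-1$, which tends
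to zero. By the Cauchy--Schwarz inequality $\int\phi\tilde R_2$ is therefore
unchanged in the limit. Hence $\tilde R_2(z_1,z_2)=T(z_2-z_1)$ for real
$z_1<z_2$, and by analyticity for all complex arguments. The exchange symmetry
now gives Eq.~(\ref{parity}).

For the lower bound in Eq.~(\ref{vander}), fix $n$ and $x\in[-r,r]^n$. We may
enlarge $r$. By Eqs.~(\ref{minami}), (\ref{hole}) and (\ref{expmom}) we can
choose $r\ge1$, then $M$ and $\epsilon>0$, independently of $N$ and $x$, so that
the following three events occur together with probability at least $1/2$ for
large $N$. There are at least $n$ levels in $[-r,r]$; $Y_1\le M$; and no level
lies within $\epsilon$ of any $x_i$. Let $G$ be the set of $\omega$ whose levels
$y_j$ satisfy the last two conditions. Then Eq.~(\ref{palm}) gives
\begin{equation}
 \int_{[-r,r]^n}dx'\,|\Delta(x')|^\beta\int_G|f_\omega(x')|\,dm_n\ge\frac12 .
\label{half}
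\end{equation}
For $x'\in[-r,r]^n$ put $z_i=2x_i'-x_i+\ii$. We claim that
\begin{equation}
 |f_\omega(x')|^2\le C(n,r)\,|f_\omega(x)|\,|f_\omega(z)|\qquad(\omega\in G).
\label{mid}
\end{equation}
In the Gaussian factor the linear terms cancel, leaving
$Q_\omega(x)+{\rm Re}\,Q_\omega(z)-2Q_\omega(x')\le2q(x'-x)\le8\kappa nr^2$.
Each remaining factor is the $\beta$th power of
$(y-x_i')^2/(|y-x_i||y-z_i|)$. For $|y|\le4r$ this ratio is at most
$25r^2/\epsilon$. For $|y|>4r$ its denominator is at least
$(y-x_i')^2-(x_i'-x_i)^2$, so the ratio is at most $(1-64r^2/9y^2)^{-1}$. In both
cases its logarithm is at most $C(n,r)/(1+y^2)$, and the condition $Y_1\le M$
gives Eq.~(\ref{mid}). Insert Eq.~(\ref{mid}) into Eq.~(\ref{half}), apply the
Cauchy--Schwarz inequality in $dm_n$, and bound $\int|f_\omega(z)|\,dm_n$ by
Eq.~(\ref{key}). The result is $\int|f_\omega(x)|\,dm_n\ge c(n,r)$, which
completes (iii).

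For the tail, note that $1-\int_0^sP$ equals $(N\rho)^{-1}$ times the density,
at $\lambda=E$, of levels $\lambda$ followed by an empty interval
$I=(\lambda,\lambda+s/(N\rho)]$. This density is continuous in $\lambda$. If $I$
is empty, each $H^{(j)}$ has at most one level in it. By Eq.~(\ref{aver}) and a
second use of interlacing, the density is at most
$Np_0\,{\rm Prob}(\cN_I\le2)$. For fixed $s$ and large $N$, Eq.~(\ref{hole})
bounds this by $Np_0e^{2-cs/\rho}$, and (iv) follows.

We can now compare the limits with the proposed forms. Integrating
$R_{k+2}(0,u_1,\dots,u_k,s)$ over $0<u_1<\dots<u_k<s$ gives
$\sum_m\binom mkP_m(s)$. The Kronecker symbol $\delta_{mk}$ lies between
$\binom mk-(k+1)\binom m{k+1}$ and $\binom mk$. Equation (\ref{vander})
therefore implies, for small $s>0$,
\begin{equation}
 c(k)\,s^{e_k}\le P_k(s)\le\sum_{m\ge k}P_m(s)\le C(k)\,s^{e_k},\qquad
 e_k=k+\frac\beta2(k+1)(k+2).
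\label{expo}
\end{equation}
These are the exponents of RMT. Independent spacings would give
$P_1\sim s^{2\beta+1}$ in place of $s^{3\beta+1}$, so consecutive spacings are
never independent, whatever their distribution. Moreover
$P-T=O(s^{3\beta+1})$, and by the parity law $P$ has no term of order
$s^{\beta+1}$. For $\beta=1$ we have $P=T+P_1+O(s^8)$ and $R=T+2P_1+O(s^8)$,
that is,
\begin{equation}
 P(s)=a_1s+a_3s^3+a_4s^4+O(s^5),\qquad
 R(s)=a_1s+a_3s^3+2a_4s^4+O(s^5),
\label{taylor}
\end{equation}
with $a_1>0$ and $a_4>0$. The Gaussian orthogonal ensemble has the same pattern,
with $a_1=\pi^2/6$, $a_3=-\pi^4/60$ and $a_4=\pi^4/270$ \cite{Mehta}.

Both functions in Eq.~(\ref{semiP}) begin with $4s-8s^2$, in conflict with
Eq.~(\ref{taylor}). The SRPM density for $\beta=2$ likewise contains the
forbidden power $s^3$. The disagreement is not confined to small $s$, because
two entire functions that agree on an interval are identical. Since every
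sequence of sizes has a convergent subsequence, we obtain at $\beta=1$, for
every $B>0$ and all $0\le s_1<s_2$,
\begin{equation}
 \liminf_{N\to\infty}\ \sup_{s_1<s<s_2}\big|P(s)-4s\,e^{-2s}\big|>0 .
\label{dist}
\end{equation}

The functions in Eq.~(\ref{sinh}) fail for a different reason. They are analytic
for $|{\rm Im}\,s|<1/\tau$. At $s_0=\ii/\tau$ the kernel has a simple pole with
residue $r_0=-\ii\sinh(\pi/\tau)/\pi\ne0$. As $s\to s_0$ along the imaginary
axis, $R\sim-r_0^2(s-s_0)^{-2}\ln(s-s_0)$ for $\beta=1$ and
$R\sim-r_0^2(s-s_0)^{-2}$ for $\beta=2$. The true $R$ is entire, so it cannot
coincide with Eq.~(\ref{sinh}) on any interval, for any $\tau>0$. This does not
contradict the asymptotic validity of Eq.~(\ref{sinh}) for $B\to\infty$, or its
quality as a fit.

These exclusions persist if the distributions are averaged over an energy
window, as is done in simulations. All our bounds are uniform in $E$. The error
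in Eq.~(\ref{parity}) also vanishes uniformly in $E$, because $E$ was allowed to
depend on $N$. Table~\ref{tab} lists the comparisons for $\beta=1$.

\begin{table}[tbh]
\caption{\label{tab}Proposed forms of critical statistics and the property that
separates each from every limit of the orthogonal PRBM ensemble, for all $B>0$.}
\begin{tabular}{llcc}
\hline\hline
proposed form & property & proposed & PRBM\\
\hline
semi--Poisson, SRPM & $s^2$ coefficient of $P$ and $R$ & $-8$ & $0$\\
independent spacings & small--$s$ behavior of $P_1$ & $s^3$ & $s^4$\\
Wigner surmise & $s^4$ coefficient of $P$ & $0$ & positive\\
hyperbolic--sine kernel & singularities of $R$ & $s=\pm\ii/\tau,\dots$ & none\\
\hline\hline
\end{tabular}
\end{table}

In summary, the spacing distributions and the two--level function of the
critical PRBM ensemble are entire at every bandwidth, obey the parity law
(\ref{parity}), and show Wigner--Dyson repulsion to all orders. The deviation
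from semi--Poisson statistics observed at $B=1$ in Ref.~\cite{VB} is thus a
theorem for all $B$ and on every range of spacings. The hyperbolic--sine kernel
is not exact at any finite $B$ either. Our results apply to every limit. We have
not proved that the limit is unique, although by (i) convergence of $P(s)$ on
one interval would imply its convergence everywhere. The method also leaves open
the value of the level compressibility and an exponential lower bound matching
(iv).

\end{document}
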